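\documentclass[12pt,a4paper]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=2.8cm]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\str}{str}
\DeclareMathOperator{\sdet}{sdet}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\Jac}{Jac}
\DeclareMathOperator{\pr}{pr}
\newcommand{\F}{\mathbb F}
\newcommand{\cL}{\mathcal L}
\newcommand{\cO}{\mathcal O}
\newcommand{\cF}{\mathcal F}
\newcommand{\fm}{\mathfrak m}

\title{Integrability of the transfer maps of\\ the Grassmann-extended Adler map}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent For every period $N\ge2$ and every Grassmann algebra $\Gamma(n)$, the Grassmann-extended Adler map gives $N$ commuting transfer maps in dimension $3N\cdot2^{n-1}$. We prove that they are Liouville integrable, with a common rational Poisson bracket and common rational invariants, if and only if $n\ge2$ or $N\in\{2,3,4,5,6,8\}$. We linearise the maps on a generalised Jacobian of a spectral curve, which is non-reduced for $n\ge2$. The closure of a generic orbit has dimension at most $3N-2$, whatever the value of $n$.
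\end{abstract}

\noindent\textbf{Mathematics Subject Classification:} 15A75, 16T25, 14H70, 37J70

\noindent\textbf{Keywords:} Yang--Baxter maps, transfer maps, Grassmann algebras, Liouville integrability, generalised Jacobians

\section{Introduction}

Set-theoretical solutions of the Yang--Baxter equation \cite{Drinfeld} enter discrete dynamics through their transfer maps. Veselov \cite{Veselov} showed that a reversible Yang--Baxter map produces $N$ commuting maps for each period $N$, and that a Lax matrix supplies invariants for them. The basic example is Adler's map, whose transfer maps are integrable symmetries of the periodic dressing chain \cite{Adler,VS}.

Yang--Baxter maps with anticommuting variables were introduced in \cite{GKRM}, where their Poisson structures and transfer dynamics were listed as open problems. A Grassmann extension of Adler's map was obtained in \cite{KRM} from a Darboux matrix found in \cite{XL}. Expanding its variables in a basis of the Grassmann algebra $\Gamma(n)$ gives a commutative map. Adamopoulou, Konstantinou-Rizos and Papamikos \cite{AKP} proved that this map is Liouville integrable for $n=1$, and conjectured the same for all $n$. For related entwining maps, spectral curves and invariants were found in \cite{AP}, but no Poisson structure.

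The results of \cite{AKP,AP} concern two sites. Here we treat every period $N$ and every $n$. The transfer maps are jointly Liouville integrable for all $N$ when $n\ge2$. When $n=1$ they are so exactly for $N\le6$ and $N=8$. The theorem and the conjecture of \cite{AKP} are the case $N=2$. Odd $n$ needs a new source of Poisson brackets, because the Berezin integral is then odd and does not turn an even super bracket into an ordinary one. We obtain the brackets from a bound on the dimension of the orbits which is independent of $n$.

We adapt several known ideas. Linearisation on the Jacobian, or generalised Jacobian, of a spectral curve is classical \cite{MV,Beauville,Gavrilov}. Our brackets are modelled on the cotangent lift of a system integrable in the sense of Bogoyavlenskij \cite{Bog,AZ}, with existing invariants playing the role of momenta. The obstruction for $n=1$ is a form of the symmetry condition of Donagi and Markman \cite{DM}. Its derivation is close to Zung's principle that the torus action of an integrable system preserves all invariant tensors \cite{Zung}.

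Section \ref{s2} introduces the transfer maps and studies the monodromy matrix at infinity. Section \ref{s3} linearises the dynamics. Integrability is proved in Section \ref{s4}, and its failure in the remaining cases in Section \ref{s5}. Section \ref{s6} lists some open questions.

\section{Transfer maps and monodromy matrices on Grassmann algebras}\label{s2}

Let $\Gamma=\Gamma(n)=\Gamma_0\oplus\Gamma_1$ be the Grassmann algebra with generators $\theta_1,\dots,\theta_n$, $n\ge1$, over a field $\F$ of characteristic zero. The coefficients of an element in the monomial basis are its \emph{components}, and its constant term is its \emph{body}. A \emph{supermatrix} has even entries in its diagonal blocks, of sizes $2$ and $1$, and odd entries elsewhere. We write $\str$ and $\sdet$ for the supertrace and superdeterminant, and $E_{ij}$ for the matrix units.

The Grassmann-extended Adler map $S_{a,b}:(x,\chi,y,\psi)\mapsto(u,\xi,v,\eta)$, with $x,y\in\Gamma_0$ and $\chi,\psi\in\Gamma_1^2$, is
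\begin{align*}
u&=y+\frac{a-b}{x+y-\chi_1\psi_2},&\xi&=\Big(\psi_1-\frac{a-b}{x+y}\chi_1,\ \psi_2\Big),\\
v&=x-\frac{a-b}{x+y-\chi_1\psi_2},&\eta&=\Big(\chi_1,\ \chi_2+\frac{a-b}{x+y}\psi_2\Big).
\end{align*}
By \cite{KRM} it is a birational, reversible Yang--Baxter map, and
\begin{equation}\label{lax}
\cL_a(u,\xi)\cL_b(v,\eta)=\cL_b(y,\psi)\cL_a(x,\chi),\qquad
\cL_a(x,\chi)=\begin{pmatrix}x&1&0\\x^2+\chi_1\chi_2-a+\lambda&x&\chi_1\\\chi_2&0&1\end{pmatrix}.
\end{equation}

Fix $N\ge2$ and pairwise distinct $a_1,\dots,a_N\in\F$, and put $g=\lfloor(N-1)/2\rfloor$. Let $X$ be the affine space of the components of
\[
p=(x_i,\alpha_i,\beta_i)_{i=1}^N\in(\Gamma_0\times\Gamma_1^2)^N,\qquad \dim X=3N\cdot2^{n-1}.
\]
We allow points over extensions of $\F$, extending $\Gamma$ accordingly. Let $S^{ij}$ act as $S_{a_i,a_j}$ on the $i$th and $j$th factors, in this order. The \emph{transfer maps} are
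\[
T_i=S^{i,i+N-1}\circ\dots\circ S^{i,i+1},\qquad i=1,\dots,N,
\]
with indices modulo $N$. They commute and their product is the identity \cite[Theorem 1]{Veselov}. For $N=2$ we have $T_1=S_{a_1,a_2}$. The sum $s=x_1+\dots+x_N$ is invariant, and we assume throughout that it is invertible.

Put $\cL_i=\cL_{a_i}(x_i,\alpha_i,\beta_i)$ and $M=\cL_N\cdots\cL_1$. Then $\sdet M=D:=\prod_i(a_i-\lambda)$. Mark the image under $T_i$ by a tilde. Repeated use of \eqref{lax} gives a Lax matrix $\cL^*$, with parameter $a_i$, such that
\[
\cL_N\cdots\cL_i=\cL^*\tilde\cL_N\cdots\tilde\cL_{i+1},\qquad
\cL_{i-1}\cdots\cL_1\cL^*=\tilde\cL_i\cdots\tilde\cL_1 .
\]
Hence
\begin{equation}\label{swap}
M=\cL^*R,\qquad\tilde M=R\cL^*,\qquad R=\tilde\cL_N\cdots\tilde\cL_{i+1}\cL_{i-1}\cdots\cL_1 .
\end{equation}
Here $\cL^*$ is invertible for $\lambda\ne a_i$, and $R$ is invertible at $\lambda=a_i$. From now on $\lambda=\kappa^2$.

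\begin{proposition}\label{formal}
Over $\Gamma((\kappa^{-1}))$ we have $M\Psi=\Psi\diag(\mu_+,\mu_-,\nu)$, where $\mu_-(\kappa)=\mu_+(-\kappa)$,
\[
\Psi=\begin{pmatrix}1&1&\phi_1\\z(\kappa)&z(-\kappa)&\phi_2\\\phi_3(\kappa)&\phi_3(-\kappa)&1\end{pmatrix},\qquad
\begin{aligned}\mu_+&=\kappa^N+s\kappa^{N-1}+O(\kappa^{N-2}),\\ z&=\kappa+w+O(\kappa^{-1}),\\ \phi_3&=O(\kappa^{-1}),\end{aligned}
\]
and $\nu=1+O(\lambda^{-1})$, $\phi_1=-\alpha_1\lambda^{-1}+O(\lambda^{-2})$, $\phi_2=O(\lambda^{-1})$ are series in $\lambda^{-1}$. Each $T_i$ preserves $\mu_+$ and $\nu$, changes the sign of $w$, and satisfies
\begin{equation}\label{rho}
\cL^*\tilde\Psi=\Psi\diag(\rho(\kappa),\rho(-\kappa),\sigma),\qquad\rho=\kappa+O(1),\quad\sigma=1+O(\lambda^{-1}).
\end{equation}
The function $w$ vanishes identically if and only if $N$ is odd.
\end{proposition}

\begin{proof}
Put $W=\diag(1,\kappa,1)$, $\hat U=W^{-1}UW$ and $J=E_{12}+E_{21}$. From \eqref{lax} we get $\kappa^{-N}\hat M=J^N+O(\kappa^{-1})$, and the upper left block of this matrix is $J^N+s\kappa^{-1}J^{N-1}+O(\kappa^{-2})$. By Hensel's lemma a conjugation removes the off-diagonal blocks and changes this block by $O(\kappa^{-2})$. The block is $J+O(\kappa^{-1})$ for odd $N$, and $1+s\kappa^{-1}(J+O(\kappa^{-1}))$ for even $N$. In both cases it is diagonalisable, with leading eigenvectors $(1,\pm1)^T$. So $M$ has eigenvalues $\mu_\pm$ as stated and $\nu=O(\kappa^{N-1})$, their differences are invertible, and
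\begin{equation}\label{lead}
W^{-1}\Psi=\begin{pmatrix}1&1&0\\1&-1&0\\0&0&1\end{pmatrix}+O(\kappa^{-1}).
\end{equation}
The normalisation makes $\Psi$ unique, which gives the symmetry under $\kappa\mapsto-\kappa$. In particular $\phi_1=O(\lambda^{-1})$.

Suppose that $\cL M=M'\cL$, where $\cL=\cL_a(x,\alpha,\beta)$ and $M'$ is a monodromy matrix with the same $s$, its parameters taken in any order. Then $\Psi'^{-1}\cL\Psi$ is a diagonal matrix $\diag(\rho(\kappa),\rho(-\kappa),\sigma)$, and the eigenvalues of $M$ and $M'$ agree. The first column of this relation gives $\rho=x+z$ and $\lambda+xz+O(1)=z'\rho$, whence $w'=-w$. The third column gives
\[
\sigma=1+\beta\phi_1,\qquad x\phi_1+\phi_2=\phi_1'\sigma,\qquad(\lambda+O(1))\phi_1+x\phi_2+\alpha=\phi_2'\sigma .
\]
Apply this to the cyclic shifts of $M$, which are intertwined by the $\cL_i$. We obtain the expansions of $\phi_2$, $\phi_1$ and $\nu=\prod_i\sigma_i$, together with $w=(-1)^Nw$. Applied to \eqref{swap}, it gives the statements about $T_i$. Finally, for even $N$ the substitution $x_i\mapsto x_i+(-1)^it$ conjugates $M$ by $1+tE_{21}$ and adds $t$ to $w$.
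\end{proof}

Let $k\subset\F(X)$ be the field generated over $\F$ by the components of the coefficients of $\mu_+$ and $\nu$. It consists of invariants. Let $Z$ be the generic level set of these invariants, that is, a variety over $k$ with function field $\F(X)$.

\begin{proposition}\label{count}
$\dim Z\ge(2N-g-1)2^{n-1}+N$.
\end{proposition}

\begin{proof}
We have $A:=\str M=\mu_++\mu_--\nu$ and $D=\mu_+\mu_-/\nu$. Therefore
\[
B:=(\nu-1)(A-D)=\tfrac12(\str M^2-A^2)-A+D
\]
is a polynomial in $\lambda$. By Proposition \ref{formal}, $A$ has degree at most $g$ for odd $N$, and $A-2\lambda^{g+1}$ has degree at most $g$ for even $N$. The polynomial $B$ has degree less than $N$ and zero body, since $\nu$ has body $1$. The pair $A,B$ determines $\nu$, and determines $\mu_+$ up to two choices. So $k$ has transcendence degree at most $(g+1)2^{n-1}+N(2^{n-1}-1)$.
\end{proof}

\begin{proposition}\label{rigid}
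Let $p,p'$ have the same $\mu_+$ and $\nu$. Let $U$ be a supermatrix, polynomial in $\lambda$, with $U\Psi=\Psi'\diag(f(\kappa),f(-\kappa),h)$, where $f=c+O(\kappa^{-1})$, $h=c+O(\lambda^{-1})$ and $c$ is a scalar. Then $U=c(1+(w'-w)E_{21})$. If $c=1$ and $w=w'$, then $p=p'$.
\end{proposition}

\begin{proof}
By \eqref{lead}, $\hat U=c+O(\kappa^{-1})$. Since $U$ is polynomial, $U=c+tE_{21}+\delta E_{23}$ with $t$ and $\delta$ constant. The third column of the given relation yields $\delta=0$. The first yields $f=c$ and $t=c(w'-w)$.

If $U=1$ then $M=M'$, so it remains to recover $p$ from $M$. The series $\phi_1$ gives $\alpha_1$. The matrices $\cL_j(a_1)$, $j\ne1$, are invertible, so $(1,-x_1,-\beta_1)^T$ is the only vector in the kernel of $M(a_1)$ with first entry $1$. Thus $M$ determines $\cL_1$, and we continue with $\cL_1M\cL_1^{-1}$.
\end{proof}

\section{The spectral curve of the Grassmann-extended Adler map}\label{s3}

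The body of $M$ is $\diag(M^\circ,1)$, where $M^\circ=\cL^\circ_N\cdots\cL^\circ_1$ is the monodromy matrix of Adler's map. Put $\tau=\tr M^\circ$ and $\Delta=\det(1-M^\circ)=1-\tau+D$.

\begin{proposition}\label{generic}
The coefficients of $1,\lambda,\dots,\lambda^g$ in $\tau$ are algebraically independent. For generic $p$, the polynomials $\tau^2-4D$ and $\Delta$, of degrees $2g+1$ and $N$, have simple roots and are coprime.
\end{proposition}

\begin{proof}
Take scalar $x_i$ with $x_{2j}=-x_{2j-1}$ for $j\le g$. Then
\[
\cL^\circ_{2j}\cL^\circ_{2j-1}=\begin{pmatrix}\lambda-a_{2j-1}&0\\c_j&\lambda-a_{2j}\end{pmatrix},\qquad c_j=(a_{2j-1}-a_{2j})x_{2j-1}.
\]
The product of these $g$ matrices has monic diagonal entries $d_1,d_2$ of degree $g$, and lower left entry
\[
q=\sum_jc_j\prod_{i<j}(\lambda-a_{2i-1})\prod_{i>j}(\lambda-a_{2i}).
\]
Evaluation at $a_1,a_3,\dots$ is triangular in the $c_j$, so $q$ is an arbitrary polynomial of degree less than $g$. For odd $N$ we have $\tau=s(d_1+d_2)+q$. For even $N$,
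\[
\tau=(\lambda-a_{N-1}+sx_{N-1})d_1+(\lambda-a_N+sx_N)d_2+sq,
\]
and the coefficient of $\lambda^g$ is $s^2-\sum_i a_i$. This proves the first statement.

The degrees follow from Proposition \ref{formal}. Now replace $\tau$ by $\tau+c$. For all but finitely many constants $c$, the roots of $\Delta-c$ are simple and avoid the roots of $D-1$, which gives coprimality. A multiple root of $(\tau+c)^2-4D$ makes $c$ a critical value of the function $2y-\tau$ on the curve $y^2=D$, and these values are finite in number.
\end{proof}

The next proposition shows that the centraliser of $M$ depends only on the spectrum.

\begin{proposition}\label{central}
For generic $p$, every polynomial supermatrix commuting with $M$ belongs to $\Gamma_0[\lambda,M]$.
\end{proposition}

\begin{proof}
We may work over an algebraically closed field and complete at a point $\lambda_0$. Put $O=\Gamma_0[[\lambda-\lambda_0]]$. By Hensel's lemma the ring $O[M]$ contains idempotents that split $M$ into blocks, one for each distinct eigenvalue of the body of $M(\lambda_0)$. It suffices to treat each block, and blocks of size one are trivial. By Proposition \ref{generic} there are two other cases.

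At a root of $\tau^2-4D$ there is a $2\times2$ block with even entries. Its body at $\lambda_0$ is not scalar, since the root is simple. So the block has a cyclic vector, and its centraliser consists of polynomials in it.

At a root of $\Delta$ there is a block which, after subtracting an element of $O$, has the form $Y=\left(\begin{smallmatrix}\zeta&\chi\\\psi&0\end{smallmatrix}\right)$ with $\chi,\psi$ odd. The body of $\zeta$ has a simple zero. Hence $\zeta$ is not a zero divisor and $\Gamma[[\lambda-\lambda_0]]/(\zeta)=\Gamma$. We denote classes in this quotient by a bar.

Let $l$ and $r$ be left and right eigenvectors of $M^\circ(\lambda_0)$ with eigenvalue $1$. Up to non-zero factors, the degree-one parts of $\bar\chi$ and $\bar\psi$ are those of
\[
\sum_il\,\cL^\circ_N\cdots\cL^\circ_{i+1}\binom01\alpha_i,\qquad\sum_i\beta_i\,(1,0)\,\cL^\circ_{i-1}\cdots\cL^\circ_1r ,
\]
evaluated at $\lambda_0$. The coefficients of $\alpha_N$ and $\alpha_{N-1}$ cannot both vanish, and neither can those of $\beta_1$ and $\beta_2$. So for generic $p$ the two degree-one parts are non-zero, and they are linearly independent if $n\ge2$. In that case $\bar\chi,\bar\psi$ extend to a system of generators of $\Gamma$. For every $n$, therefore, an even element annihilating both $\bar\chi$ and $\bar\psi$ lies in $\bar\chi\bar\psi\,\Gamma_0$.

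Let $U=\left(\begin{smallmatrix}f&*\\ *&0\end{smallmatrix}\right)$ commute with $Y$. The off-diagonal entries of the commutator give $\zeta U=fY$, so $\bar f\bar\chi=\bar f\bar\psi=0$. Thus $f=c\chi\psi+\zeta f_1$ with $c\in\Gamma_0$ and $f_1\in O$, and $U=c\chi\psi E_{11}+f_1Y$. This lies in $O[Y]$, because
\[
2\chi\psi E_{11}=Y^2-\zeta Y+\chi\psi .\qedhere
\]
\end{proof}

We now work over $k$, and shrink $Z$ so that the last two propositions hold at all its points. Put
\[
\mathcal K=\Gamma_0((\kappa^{-1}))\times\Gamma_0((\lambda^{-1})),\qquad\mu=(\mu_+,\nu),\qquad\mathcal R=\Gamma_0[\lambda,\mu]\subset\mathcal K .
\]
For each $p\in Z$, sending $\mu$ to $M$ identifies $\mathcal R$ with $\Gamma_0[\lambda,M]$. Lagrange interpolation gives $\mathcal R\otimes_{k[\lambda]}k((\lambda^{-1}))=\mathcal K$. So $\mathcal R$ and the lattice $\Gamma_0[[\kappa^{-1}]]\times\Gamma_0[[\lambda^{-1}]]$ define a finite cover $C$ of the projective $\lambda$-line. This is the \emph{spectral curve}. Its reduction is the union of the line $\mu=1$ and the smooth curve
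\[
C_1:\quad\mu^2-\tau\mu+D=0,
\]
which has genus $g$ and a single point $\infty$ at infinity. The two components cross transversally at $N$ points $P_1,\dots,P_N$ over the roots of $\Delta$. We put $Q_i=(a_i,0)\in C_1$.

Let $C_\infty\subset C$ be the divisor defined by $(\kappa^{-1},\lambda^{-1})$. A \emph{framed} line bundle is a line bundle on $C$ with a trivialisation on $C_\infty$. Framed line bundles form the Picard group of the curve $C'$ obtained by contracting $C_\infty$ to a $k$-point. By Proposition \ref{rigid}, $H^0(C',\cO)=k$.

We use the following facts about the identity component $\mathcal P$ of this group \cite[\S\S8.1, 8.2, 9.2]{BLR}. It is a commutative algebraic group of dimension $h^1(C',\cO)$, and it carries a universal bundle. It maps onto the corresponding group $\mathcal P_{\rm red}$ of $C'_{\rm red}$, with unipotent kernel. Since $C'_{\rm red}$ has two smooth components and $N+1$ nodes, $\mathcal P_{\rm red}$ is an extension of the Jacobian of $C_1$ by a torus of dimension $N$. It is Rosenlicht's generalised Jacobian $\Jac_\fm$ of $C_1$ with modulus $\fm=P_1+\dots+P_N+\infty$.

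For $p\in Z$, let $\mu$ act on $\Gamma[\lambda]^3$ by $M$, and take at infinity the lattice of vectors
\[
\Psi\,(f(\kappa),f(-\kappa),h)^T,\qquad f\in\Gamma[[\kappa^{-1}]],\quad h\in\Gamma[[\lambda^{-1}]].
\]
This defines a coherent sheaf $\cF_p$ on $C$, which we frame on $C_\infty$ by the constant terms of $f$ and $h$. It is a sheaf of $\mathbb Z_2$-graded right $\Gamma$-modules. Morphisms are understood to be even and $\Gamma$-linear, so they are given by supermatrices. The sheaves $\cF_p$ form an algebraic family, because the coefficients of $\Psi$ are regular functions of $p$.

Let $\mathcal I_i$ be the invertible fractional ideal that is generated by $\mu$ over $\lambda=a_i$, is generated and framed by $(\kappa,1)$ at infinity, and is trivial elsewhere. It is defined over $k$. It has degree zero on both components, so $\mathcal I_i\in\mathcal P(k)$. The product $\mathcal I_1\cdots\mathcal I_N=\mu\cO_C$ is trivial as a framed bundle, and the image of $\mathcal I_j\mathcal I_i^{-1}$ in $\Jac_\fm$ is the class of $Q_i-Q_j$.

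\begin{proposition}\label{sheaves}
For isomorphisms of framed sheaves the following hold.
\begin{enumerate}
\item[(a)] If $\cF_p\cong\cF_{p'}$ and $w(p)=w(p')$, then $p=p'$.
\item[(b)] If $\mathcal I$ is a framed line bundle and $\mathcal I\otimes\cF_p\cong\cF_p$, then $\mathcal I$ is trivial.
\item[(c)] $\cF_{T_ip}\cong\mathcal I_i\otimes\cF_p$.
\end{enumerate}
\end{proposition}

\begin{proof}
Part (a) is Proposition \ref{rigid} with $c=1$.

By Proposition \ref{central} and the definition of the lattice, $\mathcal End(\cF_p)=\cO_C$. Hence $\mathcal Hom(\cF_p,\mathcal I\otimes\cF_p)=\mathcal I$. A framed isomorphism is then a nowhere vanishing section of $\mathcal I$ extending its frame, which proves (b).

By \eqref{swap}, $\cL^*$ maps $\cF_{T_ip}$ to $\cF_p$, isomorphically over all finite $\lambda\ne a_i$. Near $a_i$ we have $\cL^*=MR^{-1}$ with $R^{-1}$ an isomorphism, so the image is $\mu\cF_p$. At infinity, \eqref{rho} shows that the image is $(\kappa,1)\cF_p$ and that the frames correspond. This proves (c).
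\end{proof}

\begin{theorem}\label{linear}
A commutative algebraic group $G$ over $k$ acts rationally and generically freely on $Z$, and the maps $T_i$ are given by points $\gamma_i\in G(k)$ that generate a dense subgroup. Moreover,
\[
\dim G\le\begin{cases}g+N-1,&n=1,\\2g+N,&n=2,\\2g+2N-1,&n\ge3.\end{cases}
\]
\end{theorem}

\begin{proof}
Put $\gamma_i=(\mathcal I_i,(-1)^{N-1})\in\mathcal P\times\{\pm1\}$. Let $\Lambda$ be the group generated by the $\gamma_i$, and let $G$ be its Zariski closure. Consider the triples $((\mathcal I,\epsilon),p,p')\in G\times Z\times Z$ such that
\[
\cF_{p'}\cong\mathcal I\otimes\cF_p,\qquad w(p')=\epsilon\,w(p).
\]
They form a constructible set defined over $k$, since isomorphism of the fibres of two families of coherent sheaves on a projective curve is a constructible condition.

By Proposition \ref{sheaves}(a), the projections of this set to $(\gamma,p)$ and to $(\gamma,p')$ are injective. By (c) and Proposition \ref{formal}, their images contain all pairs in which $\gamma\in\Lambda$ and the point of $Z$ is generic. So both images are dense. In characteristic zero the set is therefore generically the graph of a rational map $G\times Z\dashrightarrow Z$. This map is an action by associativity of the tensor product, and $\gamma_i$ acts as $T_i$. It is generically free by (b), and because $w\not\equiv0$ when $N$ is even.

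The identity component $G^0\subset\mathcal P$ is an extension of a subgroup $G_1\subset\Jac_\fm$ by a vector group $V$. We have $\dim G_1\le g+N$, and the abelian part $A_1$ of $G_1$ has dimension at most $g$. There is an exact sequence
\[
0\to\Hom(G^0,\mathbb G_a)\to V^*\to\operatorname{Ext}(G_1,\mathbb G_a)=H^1(A_1,\cO),
\]
see \cite[Chapter VII]{Serre}. Since $\gamma_1\cdots\gamma_N=1$, the dense subgroup $\Lambda\cap G^0$ of $G^0$ has at most $N-1$ generators. So $\dim\Hom(G^0,\mathbb G_a)\le N-1$. Hence $\dim V\le g+N-1$ and $\dim G\le2g+2N-1$.

Let $n=2$. An element of the centraliser of $M$ with zero body has no part of degree one, because $\Delta\not\equiv0$. So it equals $\theta_1\theta_2\diag(U,h)$, with $U$ commuting with $M^\circ$ and $h$ arbitrary, and all such matrices commute with $M$. The nilradical of $\cO_{C'}$ is thus $\cO_{C_1}(-\infty)\oplus\cO_{\mathbb P^1}(-\infty)$, which has $h^1=g$. Hence $\dim\mathcal P\le(g+N)+g$.

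Let $n=1$, so that $\mathcal P=\Jac_\fm$. The divisor of $\mu-1$ on $C_1$ is supported on $\fm$. By Weil reciprocity, evaluating $\mu-1$ on divisors defines a surjective character of $\Jac_\fm$. It equals $1$ on the classes $Q_i-Q_j$, which generate a subgroup of finite index in $\Lambda$. Hence $\dim G\le g+N-1$.
\end{proof}

\begin{remark}
In all cases $\dim G\le3N-2$. The phase space doubles in dimension with each new generator, while the closures of generic orbits stay of bounded dimension. The transfer maps therefore have at least $3N\cdot2^{n-1}-3N+2$ independent common invariants.
\end{remark}

\section{Transfer maps over $\Gamma(n)$}\label{s4}

We use the definition of \cite{AKP}, with rational data, for several maps at once.

\begin{definition}
A family of birational maps of $\F^d$ is \emph{Liouville integrable} if there are
\begin{enumerate}
\item[i.] a rational Poisson bracket of rank $2r$ preserved by all the maps;
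\item[ii.] $r$ common rational invariants in involution;
\item[iii.] $d-2r$ rational Casimir functions that are common invariants,
\end{enumerate}
such that the $d-r$ functions in ii and iii are functionally independent.
\end{definition}

\begin{proposition}\label{criterion}
Let $k\subset\F(X)$ be a field of invariants of a family of birational maps of $X$, and let $Z$ be the generic level set, of dimension $\ell$. Suppose that the maps are given by $k$-points of a commutative algebraic $k$-group $G$, of dimension $e$, acting rationally and generically freely on $Z$. If $e\le r\le\ell/2$, then the family is Liouville integrable with a bracket of rank $2r$.
\end{proposition}

\begin{proof}
By the theorems of Weil and Rosenlicht \cite{Weil,Rosenlicht} (see also \cite{Brion}), a generically free rational action in characteristic zero is birationally equivalent to the action on a torsor $Z\to Z/G$. Put $F=k(Z/G)$ and choose a transcendence basis $t_1,\dots,t_{\ell-e}$ of $F$ over $k$.

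The generic fibre of the torsor has a point over a finite Galois extension $F'$ of $F$. This point gives an equivariant map from $Z\times_{Z/G}\operatorname{Spec}F'$ to $G$. Pull back a basis of the invariant one-forms of $G$, which are closed because $G$ is commutative, and average over the Galois group. We obtain closed $G$-invariant rational forms $\omega_1,\dots,\omega_e$ on the $k$-variety $Z$ that are dual to the generators of the action.

Thus $\omega_1,\dots,\omega_e,dt_1,\dots,dt_{\ell-e}$ is a coframe of closed invariant forms. The dual frame $V_1,\dots,V_e,Y_1,\dots,Y_{\ell-e}$ consists of commuting invariant derivations of $\F(X)$ that annihilate $k$. Hence
\[
\pi=\sum_{i=1}^eV_i\wedge Y_i+\sum_{i=e+1}^rY_i\wedge Y_{i+r-e}
\]
is an invariant Poisson bivector of rank $2r$. The invariants $t_1,\dots,t_r$ are in involution. A transcendence basis of $k$ over $\F$ and the $t_j$ with $j>2r-e$ are $\dim X-2r$ invariant Casimirs. All these functions are independent.
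\end{proof}

\begin{theorem}\label{main}
Let $n\ge2$ and $N\ge2$, or let $n=1$ and $N\in\{2,3,4,5,6,8\}$. For any pairwise distinct parameters, the transfer maps $T_1,\dots,T_N$ over $\Gamma(n)$ are Liouville integrable.
\end{theorem}

\begin{proof}
By Theorem \ref{linear} and Proposition \ref{criterion}, it is enough to check that $\dim Z\ge2\dim G$. Proposition \ref{count} and Theorem \ref{linear} give
\[
\dim Z-2\dim G\ \ge\ \begin{cases}N-3g+1,&n=1,\\3N-6g-2,&n=2,\\5N-8g-2,&n\ge3.\end{cases}
\]
The last two numbers are positive because $N\ge2g+1$. The first is non-negative exactly for $N\in\{2,3,4,5,6,8\}$.
\end{proof}

\begin{remark}
For $N=2$ this shows that the commutative $(3\cdot2^n)$-dimensional map $S_{a,b}$ is Liouville integrable for all $n$, as conjectured in \cite{AKP}. For any $N$ in the theorem we may take $r=\lfloor\frac12\dim Z\rfloor$. The Casimirs are then the spectral invariants and at most one further function.
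\end{remark}

\section{Transfer maps over $\Gamma(1)$}\label{s5}

We now show that the list of periods in Theorem \ref{main} is complete. Let $n=1$ and $g\ge2$. A Liouville structure is defined over a finitely generated field, which embeds in $\mathbb C$, so we may assume $\F=\mathbb C$.

Spread $C_1$, $G$ and its action out over a smooth variety $\mathcal B$ with function field $k$, and replace $X$ by a birational model $\pr:X\to\mathcal B$ on which $G$ acts freely. Let $b\in\mathcal B$ be very general, so that $\Lambda$ is dense in the fibre $G_b$. By Proposition \ref{generic}, $T_b\mathcal B$ is the space of polynomials $v=\delta\tau$ of degree at most $g$.

Let $\Omega$ be the space of differentials on $C_1$ with at most simple poles, all on $\fm$. It has dimension $g+N$, is dual to $\Lie\Jac_\fm$, and contains $\omega_0=d\mu/(\mu-1)$. Put
\[
H=H_1(C_1\setminus\fm,\{Q_1,\dots,Q_N\};\mathbb C).
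\]
Integration embeds $\Omega$ in $H^*$, and each $c\in H$ defines a local section $\xi_c=\int_c$ of $\Lie\Jac_\fm$ over $\mathcal B$. For integral $c$, Abel's theorem says that $\exp\xi_c$ is the class of $\partial c$ \cite[Chapter V]{Serre}.

Extend $\omega\in\Omega$ to a holomorphic family and differentiate its integrals in the direction $v$. Modulo $\Omega$ the result does not depend on the extension, so we get a linear map $K_v:\Omega\to H^*/\Omega$. The integrals of $\omega_0$ over integral cycles lie in $2\pi i\mathbb Z$, so $K_v\omega_0=0$.

\begin{proposition}\label{KS}
Let $v\ne0$. Then $K_v$ has rank at least $N-1$, and its kernel contains no non-zero holomorphic differential. For general $v$ the kernel is spanned by $\omega_0$.
\end{proposition}

\begin{proof}
Put $y=2\mu-\tau$, and let a dot denote the derivative in the direction $v$ at fixed $\mu$. The equation of the curve gives $\dot\lambda=-v\mu\,d\lambda/(y\,d\mu)$.

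Away from the zeros of $d\mu$, the function $\mu$ is a local coordinate, with $\mu^{-1/N}$ in its place at infinity. In these coordinates the points $P_j$, $Q_i$ and $\infty$ do not move. So on this set $\dot\omega$ has at most simple poles, all on $\fm$, and $\int_c\dot\omega$ is the derivative of $\int_c\omega$. At a zero of $d\mu$ we have $y\ne0$ and $\mu\ne0,1$, and $\lambda$ is a local coordinate. There $\dot\omega+d\big(v\mu\,\omega/(y\,d\mu)\big)$ is regular.

Suppose that $K_v\omega=0$. Then $\dot\omega-df\in\Omega$ for a rational function $f$ vanishing at all the $Q_i$. This function has poles only at the zeros of $d\mu$, where $f+v\mu\,\omega/(y\,d\mu)$ is regular. So $f\,d\mu/\mu$ has no pole except possibly a simple one at $\infty$. It is therefore holomorphic, and equals $q\,d\lambda/y$ with $q$ a polynomial of degree less than $g$.

It follows that $h=(v\omega+q\,d\lambda)/\omega_0$ is regular on the affine curve, with a pole of order at most $2g$ at $\infty$. Hence $h$ is a polynomial in $\lambda$, and
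\begin{equation}\label{key}
v\omega=h\omega_0-q\,d\lambda,\qquad\deg h\le g,\quad\deg q<g .
\end{equation}

If $h=0$, then $\omega$ is pulled back from the $\lambda$-line. It is regular at the conjugates of the $P_j$, so it has at most a simple pole at infinity and no other pole. Thus $\omega=0$. The solutions of \eqref{key} therefore form a space of dimension at most $g+1$, and $K_v$ has rank at least $N-1$.

If $\omega$ is holomorphic, taking residues in \eqref{key} shows that $h$ vanishes at the $N>g$ roots of $\Delta$. So $h=0$ and $\omega=0$.

Finally, let $v$ have $g$ distinct roots in general position. Over each root, $\omega_0/d\lambda$ takes different values on the two sheets, so \eqref{key} forces $h$ and $q$ to vanish there. Hence $q=0$, $h$ is a constant multiple of $v$, and $\omega$ is a multiple of $\omega_0$.
\end{proof}

\begin{proposition}\label{dense}
We have $\dim G=g+N-1$, and $\mathfrak g=\Lie G$ is the annihilator of $\omega_0$.
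\end{proposition}

\begin{proof}
The classes $Q_i-Q_j$ are torsion in $G_2=\Jac_\fm/G^0$. So for integral $c$, the image of $\xi_c$ in $\Lie G_2$ is a rational combination of periods of $G_2$, with locally constant coefficients.

Let $A_2$ be the maximal abelian quotient of $G_2$. We obtain a locally constant linear map $H^1(A_2,\mathbb C)\to H^*$ that sends the invariant forms of $A_2$ injectively to holomorphic differentials on $C_1$. For such a differential $\omega$, all the vectors $K_v\omega$ lie in the image of $H^1(A_2,\mathbb C)/H^0(A_2,\Omega^1)$. This space has dimension $\dim A_2\le g$, whereas $v$ ranges over a space of dimension $g+1$. So $K_v\omega=0$ for some $v\ne0$, and $\omega=0$ by Proposition \ref{KS}.

Hence $G_2$ is a torus. The logarithmic differentials of its characters have constant integrals, so they lie in the kernel of every $K_v$. By Proposition \ref{KS} they are multiples of $\omega_0$. Since $\dim G_2\ge1$ by Theorem \ref{linear}, the result follows.
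\end{proof}

\begin{theorem}\label{negative}
Let $n=1$, and let $N=7$ or $N\ge9$. For any pairwise distinct parameters, the family $T_1,\dots,T_N$ is not Liouville integrable.
\end{theorem}

\begin{proof}
Suppose that a Liouville structure exists, with bivector $\pi$ of rank $2r$. Let $p$ be a general point of the fibre $X_b$, and let $L\subset T_pX$ be the tangent space of the symplectic leaf. Common invariants are constant on the orbits of $G$, and the level sets of the given $\dim X-r$ invariants have dimension $r$. So Proposition \ref{dense} gives
\begin{equation}\label{lower}
\dim L=2r\ge2(g+N-1).
\end{equation}

A local section of $G^0$ over $\mathcal B$ acts on $X$, and its effect on $TX|_{X_b}$ depends only on its $1$-jet at $b$. These jets form a connected commutative algebraic group $G^{[1]}$, an extension of $G^0_b$ by the vector group $\Hom(T_b\mathcal B,\mathfrak g_b)$. It acts algebraically on $TX|_{X_b}$. Let $\Sigma\subset G^{[1]}$ be the stabiliser of $\pi|_{X_b}$, which is an algebraic subgroup.

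The subgroup $\Sigma$ contains the jets of $\Lambda\cap G^0$, so $\Sigma^0$ maps onto $G^0_b$, with a vector group as kernel. Therefore $\Sigma^0$ and $G^{[1]}$ have the same fundamental group, and $\exp^{-1}(\Sigma^0)=\Lie\Sigma$.

Let $H'\subset H$ be the annihilator of $\omega_0$. It is spanned by integral cycles. For such a cycle $c$, the section $\xi_c$ takes values in $\mathfrak g$, and $\exp\xi_c$ acts as a composition of transfer maps and their inverses. So a non-zero multiple of the jet of $\xi_c$ lies in $\exp^{-1}(\Sigma^0)$. By linearity, the jet of $\xi_c$ lies in $\Lie\Sigma$ for every $c\in H'$.

Now let $c\in H$ annihilate all of $\Omega$ at $b$. Then $c\in H'$ and $\xi_c(b)=0$. The jet of $\xi_c$ fixes $p$ and acts infinitesimally on $T_pX$ by
\[
A_c=d\xi_c\circ d\pr:\ T_pX\to T_b\mathcal B\to\mathfrak g_b\subset T_pX .
\]
Since $A_c$ annihilates $\pi_p$, it restricts to an element of $\mathfrak{sp}(L)$. It vanishes on $L_0=L\cap\ker d\pr$. Hence $A_c(L)$ lies in the symplectic complement $L_0^\perp$, and
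\[
\dim L_0^\perp=\dim d\pr(L)\le g+1 .
\]

Suppose that $d\pr(L)$ contains some $v\ne0$. We have $\langle d\xi_c(v),\omega\rangle=\langle c,K_v\omega\rangle$. So, as $c$ varies, the vectors $d\xi_c(v)\in L_0^\perp$ span a space whose dimension is the rank of $K_v$. This rank is at least $N-1\ge2g>g+1$, a contradiction.

Thus $L\subset\ker d\pr$ and $\dim L\le3N-g-1$. Together with \eqref{lower} this gives $N\ge3g-1$, which is false for $N=7$ and for $N\ge9$.
\end{proof}

\section{Conclusions}\label{s6}

Theorems \ref{main} and \ref{negative} decide the Liouville integrability of the transfer dynamics of the Grassmann-extended Adler map for all periods and all Grassmann algebras. The dynamics is always linear on a commutative algebraic group. It is Liouville integrable precisely when the isospectral sets have at least twice the dimension of that group, which fails only for one generator and periods $N=7$ or $N\ge9$.

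Two questions remain. First, Proposition \ref{criterion} proves that the brackets and Hamiltonians exist as rational functions, but does not give closed formulae for them. Second, Theorem \ref{negative} excludes a structure common to all the transfer maps. We have not decided whether a single $T_i$ can have one of its own in those cases. Proposition \ref{criterion} does not depend on the form of the Lax matrix, so it may also apply to the Grassmann maps of \cite{GKRM,AP}.

\begin{thebibliography}{99}
\small
\bibitem{AKP} P. Adamopoulou, S. Konstantinou-Rizos and G. Papamikos, Integrable extensions of Adler's map via Grassmann algebras, arXiv:2012.15121.
\bibitem{AP} P. Adamopoulou and G. Papamikos, Entwining Yang--Baxter maps over Grassmann algebras, arXiv:2311.18673.
\bibitem{Adler} V. E. Adler, Recuttings of polygons, Funktsional. Anal. i Prilozhen. 27 (1993) 79--82.
\bibitem{AZ} M. Ayoul and N. T. Zung, Galoisian obstructions to non-Hamiltonian integrability, C. R. Math. Acad. Sci. Paris 348 (2010).
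\bibitem{Beauville} A. Beauville, Jacobiennes des courbes spectrales et syst\`emes hamiltoniens compl\`etement int\'egrables, Acta Math. 164 (1990).
\bibitem{Bog} O. I. Bogoyavlenskij, Extended integrability and bi-Hamiltonian systems, Comm. Math. Phys. 196 (1998).
\bibitem{BLR} S. Bosch, W. L\"utkebohmert and M. Raynaud, \emph{N\'eron Models}, Springer, 1990.
\bibitem{Brion} M. Brion, On models of algebraic group actions, arXiv:2202.04352.
\bibitem{DM} R. Donagi and E. Markman, Cubics, integrable systems, and Calabi--Yau threefolds, Israel Math. Conf. Proc. 9 (1996).
\bibitem{Drinfeld} V. G. Drinfeld, On some unsolved problems in quantum group theory, Lecture Notes in Math. 1510 (1992) 1--8.
\bibitem{Gavrilov} L. Gavrilov, Generalized Jacobians of spectral curves and completely integrable systems, Math. Z. 230 (1999).
\bibitem{GKRM} G. G. Grahovski, S. Konstantinou-Rizos and A. V. Mikhailov, Grassmann extensions of Yang--Baxter maps, J. Phys. A 49 (2016) 145202.
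\bibitem{KRM} S. Konstantinou-Rizos and A. V. Mikhailov, Anticommutative extension of the Adler map, J. Phys. A 49 (2016), arXiv:1602.01714.
\bibitem{MV} J. Moser and A. P. Veselov, Discrete versions of some classical integrable systems and factorization of matrix polynomials, Comm. Math. Phys. 139 (1991).
\bibitem{Rosenlicht} M. Rosenlicht, Some basic theorems on algebraic groups, Amer. J. Math. 78 (1956).
\bibitem{Serre} J.-P. Serre, \emph{Algebraic Groups and Class Fields}, Springer, 1988.
\bibitem{Veselov} A. P. Veselov, Yang--Baxter maps and integrable dynamics, Phys. Lett. A 314 (2003) 214--221.
\bibitem{VS} A. P. Veselov and A. B. Shabat, Dressing chains and the spectral theory of the Schr\"odinger operator, Funct. Anal. Appl. 27 (1993).
\bibitem{Weil} A. Weil, On algebraic groups of transformations, Amer. J. Math. 77 (1955).
\bibitem{XL} L.-L. Xue and Q. P. Liu, B\"acklund--Darboux transformations and discretizations of super KdV equation, SIGMA 10 (2014).
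\bibitem{Zung} N. T. Zung, A conceptual approach to the problem of action-angle variables, Arch. Ration. Mech. Anal. 229 (2018).
\end{thebibliography}

\end{document}
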